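\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Large deviations for light-tailed L\'evy bridges via Sanov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a L\'evy process in $\bR^n$ whose large jumps come from a compound Poisson component with L\'evy density $\exp(-f(|y|))$, where $f$ is regularly varying of index $\alpha>1$. H\"ogele and Wetzel showed that, on time scales $r_\e=o(\e^{-1})$, the bridges of $\e L_{r_\e t}$ from $0$ to $x\neq0$ obey a sample path large deviations principle (LDP) whose rate function is an entropy. We give a short proof. By Young's inequality and a Chernoff bound, the bridge is exponentially equivalent to $x$ times the empirical distribution function of a deterministic number of independent uniform times. The LDP then follows from Sanov's theorem. We need only the leading exponential order of one density, and $f$ need not be smooth.
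\end{abstract}

\section{Introduction}

Random elements $Y^\e$ of a metric space satisfy a \textbf{LDP with speed function $S(\e)\to0$ and good rate function $I$} if $I\ge 0$ has compact sublevel sets and every measurable set $E$ satisfies
\begin{equation}\label{e:LDP}
-\inf_{E^\circ}I\le\liminf_{\e\to0}S(\e)\ln\P(Y^\e\in E)\le\limsup_{\e\to0}S(\e)\ln\P(Y^\e\in E)\le-\inf_{\bar E}I .
\end{equation}
This article gives a new proof of the LDP of H\"ogele and Wetzel \cite[Theorem 3]{HW} for L\'evy bridges on short time scales. We first state it in the model case.

\begin{theorem}\label{th:model}
Let $L$ be the compound Poisson process in $\bR^n$ with L\'evy measure $e^{-|y|^\alpha}dy$, $\alpha>1$. Fix $\rho<1$ and $x\neq0$, and let $Y^\e$ be $(\e L_{t\e^{-\rho}})_{t\in[0,1]}$ conditioned to end at $x$. Then $Y^\e$ satisfies a LDP in the uniform norm with speed function
\[
S(\e)=\e g_\e,\qquad g_\e=\Big(\frac{(1-\rho)|\ln\e|}{\alpha-1}\Big)^{1/\alpha}.
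\]
The good rate function is $|x|\int_0^1F'\ln F'\,dt$ at paths $xF$ with $F$ an absolutely continuous distribution function on $[0,1]$, and $\infty$ at all other paths.
\end{theorem}

\begin{enumerate}
\item[a.] Theorem~\ref{th:main} below is the general result. As in \cite{HW}, it allows regularly varying $f$ and $r_\e$, any time horizon, and an independent L\'evy perturbation with lighter tails, such as a Brownian motion with drift.
\item[b.] We make explicit two points that are tacit in \cite{HW}. Paths of finite rate must be absolutely continuous, and the L\'evy density cannot be arbitrarily wild at the origin. Both are needed for the statement to make sense; see Remarks~\ref{r:origin} and~\ref{r:ac}.
\item[c.] Besides the LDP, \cite{HW} contains a second order density expansion and fluctuation results for the jumps. We neither use nor reprove these.
\end{enumerate}

\subsection{Motivation and earlier work}

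Sample path LDPs for L\'evy processes are classical on the time scale $r_\e=\e^{-1}$ \cite{LS} and on longer scales \cite{Mo}. Bridges with jumps on the scale $\e^{-1}$ are treated in \cite{Ya}. For shorter scales the closest work is \cite{HW}, whose authors describe it as a multidimensional extension of part of Wetzel's doctoral thesis. We know of no other proof of their theorem.

The argument in \cite{HW} begins with sharp two-sided bounds on convolution powers of the L\'evy measure. These give the marginal densities to second exponential order. The first order cancels in the density of the bridge, and the remainder yields finite dimensional LDPs. A separate proof of exponential tightness lifts them to path space.

Several ideas behind our proof have earlier sources. H\"ogele and Wetzel observe that their rate function is a relative entropy, though they do not use Sanov's theorem. They also describe the bridge informally as a long sequence of small aligned jumps. That light-tailed summands share a very large sum almost equally is the ``democratic localization'' of Frisch and Sornette \cite{FS} and Broniatowski and Cao \cite{BC}. The leading exponent in Lemma~\ref{l:lower} appears for scalar tail probabilities in \cite{IPW}. Separating jump sizes from independent uniform jump times is standard for processes with exchangeable increments \cite{Ka}. Sanov's theorem in topologies finer than the weak one is also classical \cite{GOR}. Our contribution is the observation that a first order localization estimate already reduces the whole LDP to Sanov's theorem.

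\subsection{A direct approach: two exponential scales}

We explain the idea in the model case. The process $L$ must travel the distance $\Lambda=|x|/\e$ in the direction $w=x/|x|$ within the time $\tau=\e^{-\rho}$. Put $\ell=\ln(\Lambda/\tau)$.

\textbf{I.} On the exponential scale, a jump of size $g_\e u$ costs about $\ell$ through the Poisson weight and $\ell|u|^\alpha/(\alpha-1)$ through the L\'evy density. Young's inequality gives
\begin{equation}\label{e:young}
1+\frac{|u|^\alpha}{\alpha-1}\ge\beta\langle u,w\rangle,\qquad \beta:=\frac{\alpha}{\alpha-1},
\end{equation}
with equality only at $u=w$. So the cheapest route consists of $m\approx\Lambda/g_\e$ jumps equal to $g_\e w$. Changing the jump \emph{sizes} appreciably adds a cost of order $m\ell$.

\textbf{II.} The conditioning does not involve the jump \emph{times}, which remain independent and uniform. By Sanov's theorem, changing their distribution has a cost of order $m$.

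\textbf{III.} Since $\ell\to\infty$, the sizes are frozen on the scale $m$ of the LDP, and only the times contribute. To prove this we may lose factors $e^{o(m\ell)}$ in every estimate, so crude bounds suffice.

\subsection{Organization of the article}

Section~\ref{s:results} contains the hypotheses and the results, and Section~\ref{s:proofs} the proofs. Appendix~\ref{a:origin} discusses the hypothesis at the origin.

\section{Object of study and main results}\label{s:results}

\subsection{The basic notation and two classical tools}

\subsubsection{Regular variation}

A measurable, eventually positive function $f$ is regularly varying of index $\alpha$ if $f(us)/f(s)\to u^\alpha$ as $s\to\infty$ for all $u>0$. We use three standard consequences \cite[Sections 1.2--1.5]{BGT}. The convergence is uniform for $u$ in compact subsets of $(0,\infty)$. We have $f(s)=s^{\alpha+o(1)}$. Finally, for each $\alpha'<\alpha$ and all large $s$, Potter's bound holds:
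\begin{equation}\label{e:potter}
f(us)\ge\tfrac12u^{\alpha'}f(s)\qquad\text{for all }u\ge1 .
\end{equation}

\subsubsection{Sanov's theorem}

Fix $T>0$. Let $\cD$ be the space of c\`adl\`ag paths $[0,T]\to\bR^n$ with the uniform norm and the $\sigma$-algebra generated by the coordinates. Let $\cK$ be the set of distribution functions of probability measures on $[0,T]$. With the weak topology, $\cK$ is compact and metrizable. Put
\[
H(F)=\int_0^TF'\ln(TF')\,dt
\]
if the measure of $F\in\cK$ is absolutely continuous, and $H(F)=\infty$ otherwise. Here $0\ln0=0$. For independent uniform random variables $U_1,U_2,\dots$ on $[0,T]$ let
\[
F_m(t)=\frac1m\sum_{i\le m}\one_{\{U_i\le t\}}.
\]
Sanov's theorem \cite[Theorem 6.2.10]{DZ} states that $F_m$ satisfies a LDP in $\cK$ with speed function $1/m$ and good rate function $H$.

\subsection{The hypotheses and the main results}

\subsubsection{The hypotheses on the L\'evy process}

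Let $L=\eta+\xi$, where $\eta$ and $\xi$ are independent L\'evy processes in $\bR^n$ with the following properties.
\begin{enumerate}
\item[I.] The process $\eta$ is compound Poisson with L\'evy density $k(y)=e^{-f(|y|)}$ and total mass $\lambda=\int k<\infty$. The function $f$ is regularly varying of index $\alpha>1$.
\item[II.] There are $\tilde s$ and $\aleph>1-1/\alpha$ such that, for each $t>0$, $\xi_t$ has a density $\mu_{\xi,t}$ outside the cube $[-\tilde st,\tilde st]^n$, and for each $\gamma<1$
\[
\lim_{R\to\infty}\ \sup_{t<R^\gamma,\ |y|=R}\frac{\ln\mu_{\xi,t}(y)}{R(\ln R)^{\aleph}}=-\infty .
\]
\end{enumerate}
These are the hypotheses of \cite{HW}, without the smoothness of $f$. To exclude pathologies of $k$ at the origin, we assume throughout that for some $C_0,R_0$
\begin{equation}\label{e:origin}
k^{*m}(z)\le C_0^m\qquad\text{for all }m\ge1,\ |z|\ge R_0 .
\end{equation}

\begin{rem}\label{r:origin}
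The bound \eqref{e:origin} is automatic if $k$ is bounded, since $k^{*m}\le\lambda^{m-1}\sup k$. It also holds if $k$ has a power singularity at $0$. It is no additional restriction compared with the argument in \cite{HW}: the proof of Theorem~2 there takes for granted that, for $\lambda=1$, the functions $k^{*m}$ are bounded away from the origin uniformly in $m$. Without some such condition the density that normalizes the bridge can be infinite; see Appendix~\ref{a:origin}.
\end{rem}

Let $r_\e$ be regularly varying at $0$ with index $-\rho>-1$, so that $r_\e=\e^{-\rho+o(1)}$. Let $g$ be any function with
\begin{equation}\label{e:g}
g(s)\to\infty,\qquad f(g(s))\sim\frac{\ln s}{\alpha-1}\qquad(s\to\infty),
\end{equation}
and put $g_\e=g(\e^{-1}r_\e^{-1})$ and $S(\e)=\e g_\e$.

\begin{rem}
In \cite{HW} the function $f$ is smoothly regularly varying, and $u=g(s)$ is the large solution of
\[
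uf'(u)-f(u)+\ln u-\tfrac n2\ln f''(u)=\ln\big((2\pi)^{-n/2}(\alpha-1)^{-(n-1)/2}s\big).
\]
Smooth variation gives $uf'(u)\sim\alpha f(u)$ and $u^2f''(u)\sim\alpha(\alpha-1)f(u)$ \cite[Section 1.8]{BGT}. The left side is therefore $(\alpha-1+o(1))f(u)$, and this $g$ satisfies \eqref{e:g}. Thus the speed function of \cite{HW} is one of ours.
\end{rem}

\subsubsection{The bridge}

Fix $x\neq0$ and put
\[
a=x/\e,\qquad\Lambda=|a|,\qquad w=x/|x|,\qquad\tau=r_\e T .
\]
We realize the process on $[0,\tau]$ as
\begin{equation}\label{e:rep}
L_{r_\e t}=\xi_{r_\e t}+\sum_{i\le N}Z_i\one_{\{U_i\le t\}},\qquad t\in[0,T].
\end{equation}
Here $N$ is Poisson with mean $\lambda\tau$, the $Z_i$ have density $k/\lambda$, the $U_i$ are uniform on $[0,T]$, and all these variables and $\xi$ are independent.

The end point $L_\tau=\xi_\tau+\sum_{i\le N}Z_i$ does not involve the $U_i$. For a nonnegative functional $\Phi$ of $(\xi,Z_1,\dots,Z_N)$ and small $\e$, the density at $a$ of the measure $\E[\Phi;\,L_\tau\in\cdot\,]$ is
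\begin{equation}\label{e:M}
\begin{aligned}
\M(\Phi)={}&e^{-\lambda\tau}\mu_{\xi,\tau}(a)\,\E[\Phi(\xi)\mid\xi_\tau=a]\\
&+e^{-\lambda\tau}\sum_{m\ge1}\frac{\tau^m}{m!}\,\E\int\Phi(\xi,z_1,\dots,z_m)\prod_{i=1}^mk(z_i)\,dz_1\cdots dz_{m-1},
\end{aligned}
\end{equation}
where $z_m=a-\xi_\tau-z_1-\dots-z_{m-1}$. In the first term any version of the conditional law, carried by paths ending at $a$, may be used. In particular $\M(1)$ is the convolution density of $L_\tau$ at $a$. We shall see that $0<\M(1)<\infty$ for small $\e$.

Conditioning on $L_\tau=a$ thus gives $(\xi,Z_1,\dots,Z_N)$ the law $\M/\M(1)$, while the $U_i$ stay independent and uniform. Call this probability $\P^a$. The \textbf{bridge} $Y^\e$ is the process $(\e L_{r_\e t})_{t\in[0,T]}$ given by \eqref{e:rep} under $\P^a$.

\subsubsection{First main result: approximation by an empirical distribution function}

\begin{prop}\label{p:coupling}
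Let $m_\e=\lceil\Lambda/g_\e\rceil$. For every $\delta>0$ there is $b>0$ such that, for all small $\e$,
\[
\P^a\big(\|Y^\e-xF_{m_\e}\|_\infty>\delta\big)\le\exp\big(-b\,|\ln\e|/S(\e)\big).
\]
\end{prop}

\subsubsection{Second main result: the sample path LDP}

\begin{theorem}\label{th:main}
The bridges $Y^\e$ satisfy a LDP on $(\cD,\|\cdot\|_\infty)$ with speed function $S(\e)=\e g(\e^{-1}r_\e^{-1})$ and good rate function $I_x$. Here
\begin{equation}\label{e:rate}
I_x(\varphi)=\int_0^T|\varphi|'\ln|\varphi|'\,dt-|x|\ln\frac{|x|}{T}
\end{equation}
if $\varphi([0,T])$ is the segment from $0$ to $x$ and $t\mapsto|\varphi(t)|$ is nondecreasing and absolutely continuous. Otherwise $I_x(\varphi)=\infty$.
\end{theorem}

Equivalently, $I_x(xF)=|x|H(F)$ for $F\in\cK$, and $I_x=\infty$ outside $x\cK$.

\begin{rem}\label{r:ac}
In \cite{HW} formula \eqref{e:rate} is printed for continuous $|\varphi|$. It must be read with absolute continuity, in agreement with the relative entropy interpretation given there. Otherwise, for $|x|>T$, a Cantor-type parametrization of the segment would have the negative rate $-|x|\ln(|x|/T)$.
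\end{rem}

\section{Proofs of the main results}\label{s:proofs}

All limits are taken as $\e\to0$, and all inequalities are asserted for small $\e$. Put
\[
\ell=\ln\frac\Lambda\tau,\qquad v=\frac{\ell\Lambda}{g_\e},\qquad h=\frac{\Lambda}{\ln\ln\Lambda}.
\]
Then $\ell\sim\ln(\e^{-1}r_\e^{-1})\sim(1-\rho)\ln\Lambda$. By \eqref{e:g} and regular variation,
\begin{equation}\label{e:scaling}
\frac{f(g_\e u)}{\ell}\longrightarrow\frac{u^\alpha}{\alpha-1}\qquad\text{locally uniformly in }u\in(0,\infty).
\end{equation}
Moreover $g_\e=\ell^{1/\alpha+o(1)}$, so $v=\Lambda(\ln\Lambda)^{1-1/\alpha+o(1)}$. Since $\alpha>1$ and $\aleph>1-1/\alpha$, the scales are ordered as
\begin{equation}\label{e:scales}
\tau\ll h\ll\Lambda\ll v\ll h(\ln h)^\aleph .
\end{equation}

\subsection{First order density estimates}

Let $\xi^*=\sup_{s\le\tau}|\xi_s|$ and $B=\{\xi^*>h\}$.

\begin{lemma}[The perturbation]\label{l:xi}
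We have $v^{-1}\ln\big(\P(B)+\sup_{|y|\ge\Lambda/2}\mu_{\xi,\tau}(y)\big)\to-\infty$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(\max(\rho,0),1)$, so that $\tau<(h/2)^\gamma$. For $0<s\le\tau$ and $|y|\ge h/2$, the point $y$ lies outside the cube in Hypothesis~II, and
\[
\mu_{\xi,s}(y)\le\exp\big(-|y|(\ln|y|)^\aleph\big)\le e^{-|y|}\exp\big(-\tfrac14h(\ln h)^\aleph\big).
\]
On $B$, either $|\xi_\tau|\ge h/2$, or $\xi$ moves by at least $h/2$ between its first exit from the ball of radius $h$ and the time $\tau$. The strong Markov property gives $\P(B)\le2\sup_{s\le\tau}\P(|\xi_s|\ge h/2)$. Now integrate the density bound and use \eqref{e:scales}.
\end{proof}

\begin{lemma}[Lower bound]\label{l:lower}
We have $\M(1)\ge\exp(-(\beta+o(1))v)$.
\end{lemma}

\begin{proof}
Keep only the term $m=m_\e$ of \eqref{e:M} and the event $B^c$. This gives
\[
\M(1)\ge e^{-\lambda\tau}\,\P(B^c)\,\frac{\tau^m}{m!}\inf_{|z-a|\le h}k^{*m}(z).
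\]
The first two factors are $e^{-o(v)}$. Since $m\le\Lambda$, we have $\tau^m/m!\ge(\tau/m)^m\ge e^{-m\ell}$.

In the integral defining $k^{*m}(z)$ substitute
\[
z_i=\frac zm+y_i-y_{i-1}\quad(1\le i\le m),\qquad y_0=y_m=0 .
\]
The Jacobian is $1$. Restrict $y_1,\dots,y_{m-1}$ to $[0,1]^n$, a region of total volume $1$. There $|z_i|=(1+o(1))g_\e$ uniformly, so \eqref{e:scaling} gives
\[
k^{*m}(z)\ge\exp\Big(-(1+o(1))\frac{m\ell}{\alpha-1}\Big).
\]
The claim follows from $m\ell\sim v$ and $1+1/(\alpha-1)=\beta$.
\end{proof}

\begin{lemma}[Upper bound]\label{l:upper}
Fix $\kappa\in(0,1)$ and let $p=\max(k,k^\kappa)$. There is a constant $C$ with the following property. If a measurable function $\chi$ satisfies $ke^\chi\le e^\ell p$, and $A\subset\{|\xi_\tau|<\Lambda/2\}$ is an event depending only on $\xi$, then
\[
\M\Big(\one_A\exp\sum_{i\le N}\chi(Z_i)\Big)\le\P(A)\,e^{C\Lambda}.
\]
\end{lemma}

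\begin{proof}
We have $p\le k+q$, where $q=\min(1,k^\kappa)$ is integrable and bounded by $1$. In the expansion of $(k+q)^{*m}$, each term other than $k^{*m}$ contains a factor $q$ and is at most $(\lambda+\int q)^{m-1}$. Hence \eqref{e:origin} yields $p^{*m}(z)\le C^m$ for $|z|\ge R_0$ and some $C$.

On $A$ the first term of \eqref{e:M} vanishes and $|a-\xi_\tau|\ge R_0$. As $\tau e^\ell=\Lambda$, the remaining terms add up to at most
\[
\sum_{m\ge1}\frac{\Lambda^m}{m!}\,\E\big[\one_A\,p^{*m}(a-\xi_\tau)\big]\le\P(A)\,e^{C\Lambda}.\qedhere
\]
\end{proof}

On the event $\{|\xi_\tau|\ge\Lambda/2\}$ we use the density of $\xi_\tau$ instead. Since $k^{*m}$ has integral $\lambda^m$, formula \eqref{e:M} shows that this event has $\M$-mass at most $\sup_{|y|\ge\Lambda/2}\mu_{\xi,\tau}(y)$. Together with Lemma~\ref{l:upper} for $\chi=0$, this gives $\M(1)<\infty$ and
\[
\M(\one_B)\le\sup_{|y|\ge\Lambda/2}\mu_{\xi,\tau}(y)+\P(B)\,e^{C\Lambda}.
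\]
By Lemmas~\ref{l:xi} and~\ref{l:lower} and $\Lambda\ll v$, we conclude that
\begin{equation}\label{e:B}
v^{-1}\ln\P^a(B)\longrightarrow-\infty .
\end{equation}

\subsection{Proof of the approximation (Proposition~\ref{p:coupling})}

Let
\[
\Delta=\sum_{i\le N}|Z_i-g_\e w|.
\]
We apply Lemma~\ref{l:upper} to a function $\chi$ built from Young's inequality to show that $\Delta$ is small compared with $\Lambda$. Fix $\delta\in(0,\frac14]$.

\medskip\noindent\textbf{Step 1: the function $\chi$.}
The difference of the two sides of \eqref{e:young} is continuous, vanishes only at $u=w$, and grows superlinearly. It is therefore at least $c|u-w|$ on $\{|u-w|\ge\delta\}$, for some $c=c(\delta)>0$. Hence
\begin{equation}\label{e:psi}
\psi(u):=\beta\langle u,w\rangle+c\,(|u-w|-\delta)\le1+\frac{|u|^\alpha}{\alpha-1}\qquad\text{for all }u\in\bR^n .
\end{equation}
Define $\kappa\in(0,1)$ by $(1-\kappa)(\beta+c\delta)=\beta+c\delta/2$, and put
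\[
\chi(y)=(1-\kappa)\,\ell\,\psi(y/g_\e).
\]
With $f^+=\max(f,0)$, we claim that
\begin{equation}\label{e:psif}
\psi(u)\le1+\kappa+f^+(g_\e|u|)/\ell\qquad\text{for all }u\in\bR^n .
\end{equation}
If $|u|^\alpha\le(\alpha-1)\kappa$, this follows from \eqref{e:psi}. Since $\psi$ grows at most linearly, \eqref{e:potter} with $\alpha'\in(1,\alpha)$ gives it for $|u|\ge R$, with $R$ independent of $\e$. On the compact annulus in between, it follows from \eqref{e:psi} and \eqref{e:scaling}.

Multiplying \eqref{e:psif} by $(1-\kappa)\ell$ gives $\chi(y)\le\ell+(1-\kappa)f^+(|y|)$. This is the condition $ke^\chi\le e^\ell\max(k,k^\kappa)$ of Lemma~\ref{l:upper}.

\medskip\noindent\textbf{Step 2: the Chernoff bound.}
Consider the event $G=B^c\cap\{\Delta>4\delta\Lambda\}$. Under $\M$ we have $\sum_{i\le N}Z_i=a-\xi_\tau$. So on $G$
\[
\Big\langle\sum_{i\le N}Z_i,w\Big\rangle\ge\Lambda-h,\qquad g_\e N\le\Big|\sum_{i\le N}Z_i\Big|+\Delta\le2\Lambda+\Delta .
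\]
The second inequality gives $\Delta-\delta g_\e N\ge(1-\delta)\Delta-2\delta\Lambda\ge\delta\Lambda$. Therefore, on $G$,
\[
\sum_{i\le N}\chi(Z_i)=(1-\kappa)\frac{\ell}{g_\e}\Big(\beta\Big\langle\sum_{i\le N}Z_i,w\Big\rangle+c\,(\Delta-\delta g_\e N)\Big)\ge\Big(\beta+\frac{c\delta}2-o(1)\Big)v .
\]
Markov's inequality and Lemma~\ref{l:upper} with $A=B^c$ yield
\[
\M(\one_G)\le\exp\big(C\Lambda-(\beta+c\delta/2-o(1))v\big).
\]
Divide by $\M(1)$ and use Lemma~\ref{l:lower} and $\Lambda\ll v$. We obtain
\begin{equation}\label{e:G}
\P^a(G)\le\exp\big(-(c\delta/2-o(1))v\big).
\end{equation}

\medskip\noindent\textbf{Step 3: comparison of the paths.}
We change \eqref{e:rep} in four stages.
\begin{itemize}
\item Dropping $\xi$ moves the path by at most $\xi^*$.
\item Replacing every $Z_i$ by $g_\e w$ moves it by at most $\Delta$.
\item Replacing $N$ by $m_\e$ moves it by at most $g_\e|N-m_\e|\le\xi^*+\Delta+g_\e$. Indeed, the end point condition gives $|g_\e N-\Lambda|=|Ng_\e w-a|\le\xi^*+\Delta$.
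\item The path is now $g_\e m_\e wF_{m_\e}$, which is within $g_\e$ of $aF_{m_\e}$.
\end{itemize}
Consequently
\[
\|Y^\e-xF_{m_\e}\|_\infty\le2\e(\xi^*+\Delta+g_\e).
\]
Outside $B\cup G$ the right side is at most $8\delta|x|+o(1)$. Since $\delta$ can be taken arbitrarily small and $v=|x|\ell/S(\e)\sim(1-\rho)|x||\ln\e|/S(\e)$, the estimates \eqref{e:B} and \eqref{e:G} prove Proposition~\ref{p:coupling}.\qed

\subsection{Proof of the LDP (Theorem~\ref{th:main})}

Under $\P^a$ the $U_i$ are independent and uniform, and $S(\e)m_\e\to|x|$. By Sanov's theorem, $F_{m_\e}$ satisfies a LDP in $\cK$ with speed function $S$ and good rate function $|x|H$. By Proposition~\ref{p:coupling}, for every $\delta>0$,
\begin{equation}\label{e:equiv}
S(\e)\ln\P^a\big(\|Y^\e-xF_{m_\e}\|_\infty>\delta\big)\longrightarrow-\infty .
\end{equation}
What remains is the usual transfer of a LDP under exponential equivalence. We write it out because the topology changes.

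Weak convergence to a continuous distribution function is uniform (P\'olya's theorem). So the map $F\mapsto xF$ from $\cK$ to $(\cD,\|\cdot\|_\infty)$ is continuous at every $F$ with $H(F)<\infty$. In particular the sublevel sets of $I_x$ are compact, as continuous images of those of $H$. Let $E\subset\cD$ be measurable.

\medskip\noindent\textbf{Lower bound.}
Let $xF\in E^\circ$ with $H(F)<\infty$. Choose $\delta$ such that $E$ contains the $2\delta$-ball about $xF$. Choose an open neighbourhood $V\subset\cK$ of $F$ such that $xV$ lies in the $\delta$-ball. Then
\[
\P^a(Y^\e\in E)\ge\P^a(F_{m_\e}\in V)-\P^a\big(\|Y^\e-xF_{m_\e}\|_\infty>\delta\big).
\]
By Sanov's theorem and \eqref{e:equiv}, $\liminf S(\e)\ln\P^a(Y^\e\in E)\ge-|x|H(F)=-I_x(xF)$.

\medskip\noindent\textbf{Upper bound.}
Let $K_\delta$ be the closure in $\cK$ of $\{F:\operatorname{dist}(xF,E)\le\delta\}$. If $Y^\e\in E$, then $F_{m_\e}\in K_\delta$ or the event in \eqref{e:equiv} occurs. Hence
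\[
\limsup S(\e)\ln\P^a(Y^\e\in E)\le-|x|H_*,\qquad H_*:=\lim_{\delta\downarrow0}\,\inf_{K_\delta}H .
\]
If $H_*=\infty$ we are done. Otherwise the nested compact sets $K_\delta\cap\{H\le H_*\}$ are nonempty, so they have a common point $F$. This $F$ is a weak limit of functions $F^{(j)}$ with $\operatorname{dist}(xF^{(j)},E)\to0$. Continuity at $F$ gives $xF\in\bar E$, and thus $\inf_{\bar E}I_x\le|x|H_*$.

This proves \eqref{e:LDP} and Theorem~\ref{th:main}. Theorem~\ref{th:model} is the case $\xi=0$, $T=1$, $r_\e=\e^{-\rho}$, $f(s)=s^\alpha$ and $g(s)=(\ln s/(\alpha-1))^{1/\alpha}$.\qed

\appendix
\section{The condition at the origin}\label{a:origin}

This appendix justifies Remark~\ref{r:origin}. It is not used in the proofs above.

\medskip\noindent\textbf{Power singularities satisfy \eqref{e:origin}.}
Suppose $k(y)\le C(1+|y|^{-d})$ for some $d>0$. If $z_1+\dots+z_m=z$ and $|z|\ge1$, then some $|z_i|\ge1/m$. Hence $k^{*m}(z)\le m\lambda^{m-1}C(1+m^d)$.

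\medskip\noindent\textbf{Some condition is needed.}
Let $n=1$ and $\xi=0$. Let $b_j$ be a smooth even probability density supported in $[-e^{-j^3},e^{-j^3}]$, and put
\[
k(y)=e^{-y^2}+\sum_{j\ge1}2^{-j}\,b_j\Big(|y|-\frac1{2j}\Big).
\]
Then $k$ is integrable, and $f=-\ln k$ is smooth on $(0,\infty)$ and equals $y^2$ on $[1,\infty)$. Let $z$ be a positive integer. By the Cauchy--Schwarz inequality, $b_j^{*2jz}(0)=\int(b_j^{*jz})^2\ge e^{j^3}/(2jz)$. Using $2jz$ jumps from the $j$-th spike, we see that the density of $L_t$ at $z$ is at least
\[
e^{-\lambda t}\sum_{j\ge1}\frac{t^{2jz}}{(2jz)!}\,2^{-2j^2z}\,\frac{e^{j^3}}{2jz}=\infty .
\]
So the quotient of densities that defines the bridge is meaningless whenever $x/\e$ is a positive integer.

\end{document}
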